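\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[Stratonovich equations defined by regularization]{Non-uniqueness and rigidity for Stratonovich equations defined by regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniqueness for equations driven by fractional noise in which the Stratonovich integral is the limit of a first-order regularization. Under a rank condition on the vector fields, the adapted solutions of a multi-dimensional equation are dense among all continuous adapted processes with the same starting point. This holds for every Hurst parameter $H$, including Brownian motion and the range $H\le\frac14$. The heat equation with multiplicative fractional noise has non-zero solutions with compact support in space-time, which answers negatively a uniqueness question of Hu, Nualart and Song. For $\frac13<H<\frac12$, a H\"older condition on the Malliavin derivative restores uniqueness for the finite-dimensional equation, and the critical exponent is $1-2H$.
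\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. For a continuous process $g=(g^1,\dots,g^d)$, set
\begin{equation}\label{scheme}
I^0(\ep,g)(t)=\frac1{2\ep}\sum_{i=1}^d\int_0^t g^i_s\,(B^i_{s+\ep}-B^i_{s-\ep})\,ds .
\end{equation}
The symmetric-Stratonovich integral $\int_0^tg\,d^0B$ of Russo and Vallois \cite{RV93,RVbook} is the limit in probability of \eqref{scheme} as $\ep\downarrow0$. Given vector fields $V_0$ and $V=(V_1,\dots,V_d)$ on $\R^m$, it leads to the equation
\begin{equation}\label{sde}
Y_t=y+\int_0^tV_0(Y_s)\,ds+\int_0^tV(Y_s)\,d^0B_s,\qquad 0\le t\le T .
\end{equation}
Unlike a rough differential equation, \eqref{sde} involves no iterated integrals and imposes no structure on the unknown. Our aim is to decide whether it determines its solution.

Scalar equations can be solved by the Doss--Sussmann method, see \cite{ALN}. The known uniqueness theorems either strengthen the equation or restrict the competitors. In \cite{RV00,ER,CR} the equation is required to hold against smooth functions of the pair $(Y,B)$. In \cite{Nourdin} the competitors are functions of $B$ and of a process of finite variation. In several dimensions, Ohashi and Russo \cite{OR} proved that the rough path solution solves \eqref{sde} when $\frac13<H<\frac12$. They do not discuss uniqueness. For $H\le\frac14$ the L\'evy area diverges \cite{CQ}, and we know of no general existence result for non-commuting vector fields.

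The same question arises for the heat equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\Delta u+u\,\dot W
\end{equation}
with a Gaussian noise that is fractional in time. Hu, Nualart and Song \cite{HNS} define the product by regularizing $\dot W$, and prove that a Feynman--Kac formula gives a weak solution. They leave uniqueness open \cite[Section 4]{HNS}. Existence for $H<\frac12$ was obtained in \cite{HLN}. Uniqueness is known in classes where the product is a Young integral \cite{HHNT}. To our knowledge, the question has remained open for the original notion of solution.

Our starting point is the method of \cite{OR}, which has its origin in \cite{NP,KR}. The scheme \eqref{scheme} is split into a Skorohod integral and a trace, which pairs the Malliavin derivative of $g$ with the mixed derivative of the covariance. In \cite{OR} the trace is shown to converge when $r\mapsto D_rg_t$ is H\"older continuous of order $\eta>1-2H$. We show that below this exponent the trace can be prescribed at will, and that above it the same splitting yields uniqueness.

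\subsection{Summary of the main results}
The next three statements are informal versions of Theorems \ref{flex}, \ref{rigid} and \ref{heat}.

\begin{theorem}
Suppose that the ranges of the Jacobian matrices $\nabla V_i$ span $\R^m$. For every $H\in(0,1)$, the adapted solutions of \eqref{sde} are dense among the continuous adapted processes starting at $y$. They may be taken H\"older continuous of every order $\gamma<1-H$. If $H\ne\frac12$ and the brackets $[V_i,V_j]$ span $\R^m$, the same is true of the solutions that satisfy the chain rule.
\end{theorem}

In particular, solutions exist for $H\le\frac14$. Uniqueness already fails for $dY=Y\,d^0B$, even when $B$ is a Brownian motion. The exponent $1-H$ cannot be improved. For linear systems we obtain a complete answer: uniqueness holds if and only if the coefficient matrices are jointly nilpotent.

\begin{theorem}
Let $\frac13<H<\frac12$, and let $\cS^\eta$ be the class of adapted processes that are $\eta$-H\"older continuous in the Malliavin sense. If $1-2H<\eta<H$, then \eqref{sde} has exactly one solution in $\cS^\eta$, namely the rough path solution. If $\eta<1-2H$ and the rank condition holds, it has infinitely many.
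\end{theorem}

\begin{theorem}
For $H\neq\frac12$, in any dimension and for any non-zero homogeneous spatial covariance, \eqref{she} has non-zero adapted weak solutions with compact support in $(0,\infty)\times\R^n$.
\end{theorem}

\subsection{Idea of the proofs}
Filtering the recent past of $B$ at frequency $\lambda$ gives a smooth adapted process $\xi^\lambda$ of size $\lambda^{H-1}$, whose correlation with $\dot B$ equals one. In $\int g\,\xi^\lambda dB$ the Skorohod part tends to zero as $\lambda\to\infty$, while the trace equals $\int g\,dt$. An arbitrarily small perturbation of $Y$ can therefore cancel the error that $Y$ makes in the equation.

We iterate this correction. The delicate point is to exchange the iteration with the limit $\ep\downarrow0$. For this we follow the integrals against all the shifted paths $B_{\cdot+h}$. Each correction changes them by at most a fixed multiple of the \emph{previous error}, uniformly in $h$, however large $g$ may be.

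The iteration is a form of convex integration \cite{Nash,DS}, and the compactly supported solutions recall those of Scheffer \cite{Scheffer}. The closest precedents known to us are the theorem of Christ \cite{Christ}, in which a nonlinearity is defined by Fourier cut-offs, and the work \cite{HZZ} on supercritical stochastic equations. In those constructions the oscillation interacts with itself. Here it interacts with the given noise, so that linear equations are covered. The creation of bracket drifts by fast oscillations is classical \cite{Sussmann}.

For uniqueness, the splitting of \cite{OR} shows that a solution in $\cS^\eta$ is automatically controlled by $B$. The L\'evy area is then removed as in \cite{OR,LST}.

Section \ref{sec:prel} fixes the assumptions, and Section \ref{sec:gauss} contains the Gaussian estimates. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:flex}--\ref{sec:heat}. An approximation lemma and the Brownian case are treated in Section \ref{sec:app}.

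\section{Preliminaries}\label{sec:prel}

We write $f_{s,t}=f_t-f_s$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, the supremum norm is $\|\cdot\|_\infty$, and $\|\cdot\|_{C^\gamma}$ is the H\"older norm on $[0,T]$, supremum included. The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the small or large parameters under discussion. Vector fields act on functions by $V_if=\nabla f\,V_i$, where $\nabla f$ is a row vector.

The process $B$ is defined on the whole line, with covariance
\[
R(s,t)=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big)
\]
in each component. \emph{Adapted} refers to the completed filtration $(\mathcal F_t)$ generated by $(B_s)_{0\le s\le t}$. Freezing $B$ outside $[0,T]$, as in \cite{OR}, changes \eqref{scheme} by a term that tends to zero almost surely. The integral of a $C^1$ function against a continuous path is a Riemann--Stieltjes integral.

\begin{definition}
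A \emph{solution} of \eqref{sde} is a continuous process $Y$ such that, for every $t$, the integral in \eqref{sde} exists and the identity holds almost surely. It \emph{satisfies the chain rule} if, for every smooth $f$ with bounded derivatives,
\[
f(Y_t)=f(y)+\int_0^tV_0f(Y_s)\,ds+\int_0^t(V_1f,\dots,V_df)(Y_s)\,d^0B_s .
\]
\end{definition}

A smooth function is \emph{tempered} if it and each of its derivatives grow at most polynomially. The fields $V_0,\dots,V_d$ are always tempered. We use one of two conditions, in which $c,N>0$ are constants.

\medskip
\noindent\textbf{Assumption A.} $G:=\sum_{i=1}^d\nabla V_i\,(\nabla V_i)^\top$ satisfies $G(x)\ge c(1+|x|)^{-N}\mathrm{Id}$.

\medskip
\noindent\textbf{Assumption B.} $G:=\sum_{1\le i<j\le d}[V_i,V_j][V_i,V_j]^\top$ satisfies $G(x)\ge c(1+|x|)^{-N}\mathrm{Id}$.

\medskip
The equation $dY=Y\,d^0B$ satisfies A. The bounded fields $V_1=\cos$, $V_2=\sin$ on $\R$ satisfy both A and B.

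Under A, let $\mathfrak F$ be the set of coordinate functions. Under B, let $\mathfrak F$ be the set of smooth functions whose derivatives of orders one to four are bounded by $1$.

\begin{lemma}\label{Qlemma}
Under A or B there are tempered matrix fields $Q_1,\dots,Q_d$ with
\begin{equation}\label{Q}
\sum_{i=1}^d\nabla(V_if)\,Q_i=\nabla f\qquad\text{for all }f\in\mathfrak F .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $G^{-1}$ is tempered. Under A, take $Q_i=(\nabla V_i)^\top G^{-1}$. Under B, take $Q_i=\sum_jV_j[V_j,V_i]^\top G^{-1}$. For $v\in\R^m$, the numbers $\alpha_{ij}=[V_j,V_i]^\top G^{-1}v$ are antisymmetric in $(i,j)$, and so
\[
\sum_i\nabla(V_if)\,Q_iv=\sum_{i,j}\alpha_{ij}V_jV_if=\sum_{i<j}\alpha_{ij}[V_j,V_i]f=\nabla f\,v .\qedhere
\]
\end{proof}

\section{The Gaussian setting and the trace term}\label{sec:gauss}

Let $\cH$ be the Hilbert space of Wiener integrands of one component of $B$. Its norm is invariant under translations. It is the $L^2(\R)$ norm for $H=\frac12$, and otherwise
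\begin{equation}\label{Hnorm}
\|g\|_\cH^2=
\begin{cases}
\frac12H(1-2H)\iint|g_u-g_v|^2|u-v|^{2H-2}\,du\,dv,&H<\frac12,\\[2pt]
H(2H-1)\iint g_ug_v|u-v|^{2H-2}\,du\,dv,&H>\frac12 .
\end{cases}
\end{equation}
We denote by $D=(D^1,\dots,D^d)$ the Malliavin derivative, by $\|\cdot\|_{1,p}$ the norm of $\mathbb D^{1,p}$, and by $\boldsymbol\delta^i$ the Skorohod integral with respect to $B^i$. We use two facts from \cite[Sections 1.3 and 1.5]{Nualart}. The first is the product rule $F\boldsymbol\delta^i(k)=\boldsymbol\delta^i(Fk)+\langle D^iF,k\rangle_\cH$ for $k\in\cH$. The second is Meyer's inequality, by which $\boldsymbol\delta^i:\mathbb D^{1,p}(\cH)\to L^p$ is bounded for $1<p<\infty$.

\subsection{The splitting}
The following is the decomposition of \cite{OR}, with a shift added.

\begin{lemma}\label{split}
Let $H\neq\frac12$ and $p\ge2$. Let $g:[s,t]\to\mathbb D^{1,p}$ be continuous, with $\|g_u\|_{1,p}\le a$ and $\|g_{u,v}\|_{1,p}\le\omega(|u-v|)$. For $h\in\R$ and $\ep>0$,
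\[
\frac1{2\ep}\int_s^tg_u\,B^i_{u+h-\ep,u+h+\ep}\,du=S+\frac1{2\ep}\int_s^t\big\langle D^ig_u,\one_{[u+h-\ep,u+h+\ep]}\big\rangle_\cH\,du ,
\]
where, uniformly in $h$ and $\ep$,
\begin{equation}\label{skbound}
\|S\|_p^2\lesssim a^2|t-s|^{2H}+\one_{\{H<1/2\}}\,|t-s|\int_0^{t-s}\omega(x)^2x^{2H-2}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Apply the product rule for each $u$ and integrate. This gives $S=\boldsymbol\delta^i(\bar g)$, where $\bar g$ is an average of translates of $g\one_{[s,t]}$. Meyer's inequality and translation invariance bound $\|S\|_p$ by the $\mathbb D^{1,p}(\cH)$ norm of $g\one_{[s,t]}$. We estimate this norm by \eqref{Hnorm} and Minkowski's inequality. For $H<\frac12$, the pairs $(u,v)$ with exactly one point in $[s,t]$ give the first term of \eqref{skbound}, and those with both points in $[s,t]$ give the second.
\end{proof}

For $H<\frac12$ the elements of $\cH$ are functions. If $Y$ is adapted, then $DY_t$ is supported in $[0,t]$.

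\begin{definition}
Let $H<\frac12$ and $0<\eta<1$. A continuous adapted process $Y$ belongs to $\cS^\eta$ if, for every $p<\infty$,
\begin{align*}
\|Y\|_{\cS^\eta,p}={}&\sup_t\|Y_t\|_{1,p}+\sup_{s<t}\frac{\|Y_{s,t}\|_{1,p}}{|t-s|^\eta}\\
&+\sup_{0\le r\le t}\|D_rY_t\|_p+\sup_{0\le r<r'\le t}\frac{\|D_rY_t-D_{r'}Y_t\|_p}{|r-r'|^\eta}<\infty .
\end{align*}
\end{definition}

The two H\"older conditions are $L^p$ versions of Assumptions S1 and S2 of \cite{OR}.

\subsection{An oscillation with a prescribed trace}
Let $H\ne\frac12$. Fix $\psi\in C_c^\infty((0,1))$ with $H(2H-1)\int\psi(u)u^{2H-2}du=1$. For a real fractional Brownian motion $X$ and $\lambda\ge1$, put
\[
\xi^\lambda_t[X]=\lambda^{2H-1}\int\psi(\lambda(t-r))\,dX_r,\qquad c(x)=\frac12\int\psi''(u)\,|x+u|^{2H}du .
\]
The process $\xi^\lambda[X]$ is smooth and stationary. At time $t$ it depends only on the increments of $X$ in $[t-1/\lambda,t]$. The function $c$ is smooth, $c$ and $c'$ are bounded, and $c(0)=1$. Differentiating the covariance gives
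\begin{equation}\label{corr}
\E\big[\xi^\lambda_t[X]\,X_{t+a,t+b}\big]=\int_a^bc(\lambda h)\,dh .
\end{equation}

By self-similarity, $\xi^\lambda$ has the law of $\lambda^{H-1}\xi^1_{\lambda\,\cdot}$. Hence
\begin{equation}\label{xi1}
\|\xi^\lambda_t\|_{1,p}\lesssim\lambda^{H-1},\qquad\|\xi^\lambda_{s,t}\|_{1,p}\lesssim\lambda^{H-1}(1\wedge\lambda|t-s|).
\end{equation}
The maximum of $O(\lambda)$ identically distributed variables with all moments is $O(\lambda^\nu)$ in $L^p$, for any $\nu>0$. Applied to the suprema of $\xi^1$ and $\dot\xi^1$ over unit intervals, this gives
\begin{equation}\label{xi2}
\big\|\,\|\xi^\lambda\|_{C^\gamma}\big\|_p\lesssim\lambda^{H-1+\gamma+\nu},\qquad 0\le\gamma\le1,\quad\nu>0 .
\end{equation}

\begin{lemma}\label{osc}
Let $(X,X')$ be a Gaussian pair of standard real fractional Brownian motions with $\E[X_sX'_t]=qR(s,t)$. There are $\kappa>0$ and random variables $M_\lambda$, with $\|M_\lambda\|_p\lesssim\lambda^{-\kappa}$ for every $p$ uniformly in $q$, such that
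\begin{equation}\label{osceq}
\Big|\int_0^tg_s\,\xi_s^\lambda[X]\,dX'_{s+h}-q\,c(\lambda h)\int_0^tg_s\,ds\Big|\le\|g\|_{C^1}M_\lambda
\end{equation}
for all $g\in C^1[0,T]$, $|h|\le1$ and $t\le T$.
\end{lemma}

\begin{proof}
Let $\mu(h,t)$ be the expression between the bars for $g=1$. Integration by parts shows that we may take $M_\lambda=(1+T)\sup|\mu|$. By linearity we may assume that $X'=X$ or that $X'$ is independent of $X$.

Apply Lemma \ref{split} to $\xi^\lambda$ on $[0,t]$, using \eqref{xi1}. The Skorohod part is $O(\lambda^{-\kappa_0})$ in $L^p$, with $\kappa_0=\min(\frac12,1-H)$. By \eqref{corr}, the trace tends to $q\,c(\lambda h)t$ as $\ep\downarrow0$. Fatou's lemma gives $\|\mu(h,t)\|_p\lesssim\lambda^{-\kappa_0}$, uniformly in $h$ and $t$.

Fix $0<\beta<H$. The formula
\[
\int_0^t\xi^\lambda_s\,dX'_{s+h}=\xi^\lambda_tX'_{t+h}-\xi^\lambda_0X'_h-\int_0^t\dot\xi^\lambda_sX'_{s+h}\,ds
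\]
and \eqref{xi2} show that the $\beta$-H\"older constant of $\mu$ in $(h,t)$ is $O(\lambda)$ in $L^p$. A grid of mesh $\lambda^{-2/\beta}$ has $O(\lambda^{4/\beta})$ points. Therefore
\[
\|\sup|\mu|\,\|_p\lesssim\lambda^{4/(\beta p)-\kappa_0}+\lambda^{-1}.
\]
Taking $p$ large proves the lemma with $\kappa=\kappa_0/2$.
\end{proof}

\subsection{Elementary processes}
Let $\cP$ be the class of processes $F(t,Z^1_t,\dots,Z_t^k)$, where $F$ is tempered and
\[
Z^j_t=\int_0^t\phi_j(t,r)\,dB^{i_j}_r
\]
with smooth kernels $\phi_j$ on $[0,T]\times\R$. When $H\neq\frac12$ we also require that $\phi_j(t,r)=0$ unless $0\le r\le t$.

These processes are adapted, and $\cP$ is stable under composition with tempered functions. If $H\ne\frac12$, their paths are smooth and all their $C^k$ norms have moments of every order. If $H<\frac12$, they belong to every $\cS^\eta$. If $H=\frac12$, they are It\^o processes that are $\frac12$-H\"older continuous in every $L^p$. The next lemma is proved in Section \ref{sec:app}.

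\begin{lemma}\label{approx}
Let $U$ be continuous and adapted, with $U_0=0$. Then $U$ is the uniform limit in probability of processes $\tilde U\in\cP$ that have smooth paths, have derivative in $\cP$, and vanish on a deterministic neighbourhood of $0$. The convergence holds in $L^p$ if $\|U\|_\infty\in L^p$.
\end{lemma}

\section{Main results}\label{sec:main}

\begin{theorem}\label{flex}
Suppose that Assumption A holds, or that Assumption B holds and $H\ne\frac12$. Let $U$ be a continuous adapted process with $U_0=y$, and let $\tau>0$. There is an adapted solution $Y$ of \eqref{sde} with the following properties.
\begin{enumerate}
\item $\mathbb P(\|Y-U\|_\infty>\tau)\le\tau$, and $\|Y\|_{C^\gamma}$ has moments of all orders for every $\gamma<1-H$.
\item If $H<\frac12$, then $Y\in\cS^\eta$ for every $\eta<1-2H$.
\item If $H\neq\frac12$, then $I^0(\ep,V(Y))$ converges almost surely, uniformly in $t$. The forward and backward regularizations, built on $B_{s,s+\ep}/\ep$ and $B_{s-\ep,s}/\ep$, converge in the same way to the same limit.
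\item Under Assumption B, $Y$ satisfies the chain rule.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1-H$ is optimal. If a solution is $\gamma$-H\"older with $\gamma>1-H$, its integral is a Young integral. For $H>\frac12$ it is then the unique Young solution. For $H\le\frac12$, Young's estimate gives $V(y)B_t=O(t^\gamma)$ as $t\downarrow0$. Since $\gamma>H$, this has probability zero unless $V(y)=0$.
\end{remark}

\begin{theorem}\label{rigid}
Let $\frac13<H<\frac12$, and let $V_0,\dots,V_d$ be bounded together with all their derivatives. Let $\bar Y$ be the solution of the rough differential equation with these coefficients, driven by the canonical geometric lift of $B$.
\begin{enumerate}
\item If $\eta>1-2H$, every solution of \eqref{sde} in $\cS^\eta$ is indistinguishable from $\bar Y$.
\item $\bar Y$ solves \eqref{sde} and belongs to $\cS^\eta$ for every $\eta<H$.
\end{enumerate}
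\end{theorem}

Part (2) is essentially contained in \cite{OR}. By Theorem \ref{flex}(2), part (1) is false for $\eta<1-2H$, for instance for the fields $\cos$ and $\sin$.

\begin{remark}
We do not decide the endpoint cases $\gamma=1-H$ and $\eta=1-2H$. As in \cite{OR}, the sum over $i$ in \eqref{scheme} is taken before the limit, and for $d>1$ we make no claim about its individual terms. For $H\le\frac14$, Theorem \ref{flex} gives existence but does not select a canonical solution.
\end{remark}

\subsection{Linear systems}

\begin{corollary}
Let $H\in(0,1)$ and let $A_1,\dots,A_d$ be $m\times m$ matrices. Consider \eqref{sde} with $V_0=0$, $V_i(x)=A_ix$ and $y=0$. If all products of the $A_i$ of some fixed length vanish, the only solution is $Y=0$. Otherwise there are infinitely many adapted solutions.
\end{corollary}

\begin{proof}
Put $E_0=\R^m$ and $E_{k+1}=\sum_iA_iE_k$. These subspaces decrease and stabilize at some $E$, and $E=\{0\}$ exactly when all long products vanish. If a solution takes values in $E_k$, then \eqref{scheme} takes values in $E_{k+1}$, and so does the solution. Every solution therefore takes values in $E$. If $E\ne\{0\}$, the relation $E=\sum_iA_iE$ is Assumption A for the equation restricted to $E$, and Theorem \ref{flex} applies.
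\end{proof}

By linearity, the same alternative holds for every initial condition that admits a solution.

\subsection{The heat equation}
Let $\Lambda\neq0$ be the Fourier transform of a symmetric, non-negative, tempered measure on $\R^n$. Let $W_t(\varphi)$, for $t\in\R$ and Schwartz functions $\varphi$, be a centered Gaussian family with
\[
\E[W_s(\varphi)W_t(\varphi')]=R(s,t)\iint\varphi(x)\varphi'(x')\Lambda(x-x')\,dx\,dx' .
\]
The filtration is now that of $(W_s)_{0\le s\le t}$. Let $p_\ep$ be the heat kernel, fix $a\in[0,1]$, and set
\[
\dot W^{\ep,\ep'}(t,x)=\frac1{\ep'}\big(W_{t+a\ep'}-W_{t-(1-a)\ep'}\big)\big(p_\ep(x-\cdot)\big).
\]
A \emph{weak solution} of \eqref{she} with initial condition $u_0$ is a random field $u$ such that, for all $t\ge0$ and $\varphi\in C_c^\infty(\R^n)$,
\begin{equation}\label{weak}
\int(u_t-u_0)\varphi\,dx=\frac12\int_0^t\!\!\int u\,\Delta\varphi\,dx\,ds+\lim_{\ep,\ep'\downarrow0}\int_0^t\!\!\int u\,\varphi\,\dot W^{\ep,\ep'}dx\,ds ,
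\end{equation}
with the limit taken in probability. The setting of \cite{HNS} is $H>\frac12$, $a=0$ and $\Lambda(x)=\prod_jH_j(2H_j-1)|x_j|^{2H_j-2}$. The convention for $W$ at negative times is irrelevant below, since our solutions vanish near $t=0$.

\begin{theorem}\label{heat}
Let $H\ne\frac12$, let $O\subset(0,\infty)\times\R^n$ be open, and let $v\in C_c^\infty(O)$ and $\tau>0$. There is an adapted weak solution $u$ with $u_0=0$ such that $\E\sup|u-v|\le\tau$. It is supported in a deterministic compact subset of $O$. Its paths belong to $C^\gamma(\R_+;C^k(\R^n))$ for all $k$ and all $\gamma<1-H$, with moments of every order.
\end{theorem}

Adding these fields to the Feynman--Kac solution of \cite{HNS} gives infinitely many adapted weak solutions with the same initial condition.

\section{Proof of Theorem \ref{flex}}\label{sec:flex}

Here $H\ne\frac12$. The Brownian case is in Section \ref{sec:bm}. For $Y\in\cP$ with $Y_0=y$ and $f\in\mathfrak F$, define the shifted integrals and the error by
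\begin{align*}
J^f(Y;h,t)&=\sum_{i=1}^d\int_0^tV_if(Y_s)\,dB^i_{s+h},\\
\cE^f(Y)_t&=f(Y_t)-f(y)-\int_0^tV_0f(Y_s)\,ds-J^f(Y;0,t).
\end{align*}
Let $\cE(Y)$ be the $\R^m$-valued process obtained from the coordinate functions. It is continuous and adapted, and its supremum has all moments. Since $Y$ has smooth paths,
\begin{equation}\label{assoc}
\cE^f(Y)_t=\int_0^t\nabla f(Y_s)\,d\cE(Y)_s .
\end{equation}
We write $\nn{\cdot}$ for the expectation of the supremum over $f\in\mathfrak F$, $|h|\le1$ and $t\le T$.

\subsection{One correction}

\begin{proposition}\label{step}
Let $Y\in\cP$ with $Y_0=y$. Let $\tau>0$, $p\ge2$ and $\gamma<1-H$, and, if $H<\frac12$, let $\eta<1-2H$. There is $w\in\cP$ with $w_0=0$ such that
\begin{gather}
\big\|\,\|w\|_{C^\gamma}\big\|_p\le\tau,\qquad\|w\|_{\cS^\eta,p}\le\tau\quad\text{if }H<\tfrac12,\label{s1}\\
\nn{\cE(Y+w)}\le\tau,\label{s2}\\
\nn{J(Y+w)-J(Y)}\le\|c\|_\infty\nn{\cE(Y)}+\tau.\label{s3}
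\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma \ref{approx} to $\cE(Y)$, and let $\rho\in\cP$ be the derivative of the approximating process. Put $\tilde\cE^f_t=\int_0^t\nabla f(Y_s)\rho_s\,ds$. By \eqref{assoc}, integration by parts and the Cauchy--Schwarz inequality, we can arrange that
\begin{equation}\label{smoothed}
\nn{\cE(Y)-\tilde\cE}\le\frac{\tau}{2\|c\|_\infty}\le\frac\tau2 .
\end{equation}
From now on $Y$ and $\rho$ are fixed, and $\lambda\to\infty$. Define
\[
w_t=\sum_{j=1}^dQ_j(Y_t)\,\rho_t\;\xi^\lambda_t[B^j].
\]
Since $\rho$ vanishes near $0$, we have $w\in\cP$ for large $\lambda$.

\emph{Size of $w$.} By \eqref{xi2}, $\|w\|_{C^\gamma}\to0$ in every $L^p$. Suppose that $H<\frac12$. By \eqref{xi1}, $\|\xi^\lambda_{s,t}\|_{1,p}\lesssim\lambda^{H-1+\eta}|t-s|^\eta$. The function
\[
r\mapsto D^j_r\xi^\lambda_t[B^j]=\lambda^{2H-1}\psi(\lambda(t-r))
\]
has $\eta$-H\"older norm $O(\lambda^{2H-1+\eta})$. Both exponents of $\lambda$ are negative. The Leibniz rule and H\"older's inequality give $\|w\|_{\cS^\eta,p}\to0$. Thus \eqref{s1} holds for large $\lambda$.

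\emph{The linear term.} Write
\begin{equation}\label{taylor}
V_if(Y+w)-V_if(Y)=\sum_jg^{ij}\xi^\lambda[B^j]+\mathcal N^i,\qquad g^{ij}=\nabla(V_if)(Y)\,Q_j(Y)\rho .
\end{equation}
The $C^1$ norms of the $g^{ij}$ are bounded by a random variable that has all moments and does not depend on $f$ or $\lambda$. By \eqref{Q}, $\sum_ig^{ii}=\nabla f(Y)\rho$. Lemma \ref{osc}, with $q=1$ for $i=j$ and $q=0$ otherwise, shows that
\[
\sum_{i,j}\int_0^tg^{ij}_s\,\xi^\lambda_s[B^j]\,dB^i_{s+h}-c(\lambda h)\,\tilde\cE^f_t
\]
tends to zero for $\nn\cdot$.

\emph{The remainder.} We have
\[
\mathcal N^i=\int_0^1(1-\sigma)\nabla^2(V_if)(Y+\sigma w)(w,w)\,d\sigma .
\]
Choose $1-H<\gamma'<\min(1,2-2H)$. Then $\|\mathcal N^i\|_{C^{\gamma'}}\le\Theta\,\|w\|_\infty\|w\|_{C^{\gamma'}}$, where $\Theta$ is a polynomial in $\|Y\|_{C^1}$ and $\|w\|_\infty$ that does not depend on $f$. By \eqref{xi2}, this bound is $O(\lambda^{2H-2+\gamma'+\nu})$ in every $L^p$, for every $\nu>0$. It therefore tends to zero. The path $B$ is $\beta$-H\"older on $[-1,T+1]$ for some $\beta>1-\gamma'$. Young's inequality then shows that $\int_0^t\mathcal N^i_s\,dB^i_{s+h}$ tends to zero for $\nn\cdot$.

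We have proved that
\begin{equation}\label{key}
\nn{J(Y+w)-J(Y)-c(\lambda h)\tilde\cE}\longrightarrow0 .
\end{equation}
Together with \eqref{smoothed}, this gives \eqref{s3} for large $\lambda$. Finally, take $h=0$ in \eqref{key}. Since $c(0)=1$ and $\|w\|_\infty\to0$ in every $L^p$, we obtain
\[
\nn{\cE(Y+w)-(\cE(Y)-\tilde\cE)}\longrightarrow0 ,
\]
and \eqref{s2} follows from \eqref{smoothed}.
\end{proof}

\subsection{The iteration}
By Lemma \ref{approx}, there is $Y^0\in\cP$ with $Y^0_0=y$ and $\mathbb P(\|Y^0-U\|_\infty>\tau/2)\le\tau/2$. Choose $\tau_k>0$ with $\sum_k\tau_k\le\tau^2/4$, and choose $p_k\uparrow\infty$, $\gamma_k\uparrow1-H$ and $\eta_k\uparrow1-2H$. Define $Y^{k+1}=Y^k+w^k$ by applying Proposition \ref{step} with these parameters. By \eqref{s1} and Markov's inequality, $Y^k$ converges to an adapted process $Y$ that satisfies (1) and (2).

By \eqref{s2} and \eqref{s3},
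\[
\sum_k\nn{\cE(Y^k)}+\sum_k\nn{J(Y^{k+1})-J(Y^k)}<\infty .
\]
Hence, almost surely and for all $f\in\mathfrak F$, the continuous functions $J^f(Y^k;\cdot,\cdot)$ converge uniformly on $[-1,1]\times[0,T]$. Their limit $J^f$ is continuous, and
\[
J^f(0,t)=f(Y_t)-f(y)-\int_0^tV_0f(Y_s)\,ds .
\]

For $-1\le a<b\le1$, integration by parts and Fubini's theorem give
\[
\sum_i\int_0^tV_if(Y^k_s)\,\frac{B^i_{s+a,s+b}}{b-a}\,ds=\frac1{b-a}\int_a^bJ^f(Y^k;h,t)\,dh .
\]
Letting $k\to\infty$ gives the same identity for $Y$ and $J^f$. Take $[a,b]$ equal to $[-\ep,\ep]$, $[0,\ep]$ or $[-\ep,0]$, and let $\ep\downarrow0$. By continuity, the right-hand side converges to $J^f(0,t)$ uniformly in $t$.

The coordinate functions show that $Y$ is a solution and give (3). Under Assumption B, every smooth function with bounded derivatives is a multiple of an element of $\mathfrak F$, which gives (4). \qed

\section{Proof of Theorem \ref{rigid}}\label{sec:rigid}

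The classes $\cS^\eta$ decrease with $\eta$, so we may assume that $1-2H<\eta<H$. In this section $O(\cdot)$ denotes a bound in every $L^p$, and repeated indices are summed. Let $\mathbb B^{ji}_{s,t}=\int_s^tB^j_{s,u}\,dB^i_u$ be the second level of the canonical lift. It is $O(|t-s|^{2H})$ and satisfies Chen's relation; see \cite[Chapter 10]{FH}.

\subsection{Solutions in $\cS^\eta$ are controlled}

\begin{lemma}\label{controlled}
If $Y\in\cS^\eta$ solves \eqref{sde}, then
\begin{equation}\label{ctrl}
Y_{s,t}=V_i(Y_s)B^i_{s,t}+O(|t-s|^{\eta+H}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and let $g$ be a component of $V_i(Y)$. By the chain rule for $D$ and H\"older's inequality, $g\in\cS^\eta$. The drift contributes $O(|t-s|)$. By Fatou's lemma it suffices to prove that, uniformly in $\ep\le1$,
\[
\frac1{2\ep}\int_s^t(g_u-g_s)\,B^i_{u-\ep,u+\ep}\,du=O(|t-s|^{\eta+H}).
\]
Apply Lemma \ref{split} with $h=0$, $a\lesssim|t-s|^\eta$ and $\omega(x)\lesssim x^\eta$. Since $2\eta+2H>1$, the Skorohod part has the required order.

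To estimate the trace, put
\[
\kappa_\ep(x)=\frac{|x+\ep|^{2H}-|x-\ep|^{2H}}{4\ep}.
\]
For $k\in\cH$ with compact support,
\[
\frac1{2\ep}\langle k,\one_{[u-\ep,u+\ep]}\rangle_\cH=\int k(r)\,\kappa_\ep'(u-r)\,dr .
\]
Indeed, this is the covariance formula for step functions. It extends by density, because $\kappa'_\ep$ is locally square integrable for $H>\frac14$.

We have $\kappa_\ep(0)=0$ and $0\le\kappa_\ep(x)\lesssim x^{2H-1}$ for $x>0$. Moreover, $|\kappa_\ep'(x)|\lesssim x^{2H-2}$ for $x\ge2\ep$, and $\int_0^{2\ep}|\kappa'_\ep|\lesssim\ep^{2H-1}$. Since $\eta>1-2H$, it follows that
\[
\sup_{\ep\le1}\int_0^Tx^\eta|\kappa'_\ep(x)|\,dx<\infty .
\]
For $0\le v\le u$ we can write
\begin{align*}
\frac1{2\ep}\langle D^ig_v,\one_{[u-\ep,u+\ep]}\rangle_\cH={}&D^i_vg_v\,\big(\kappa_\ep(u)-\kappa_\ep(u-v)\big)\\
&+\int_0^v(D^i_rg_v-D^i_vg_v)\,\kappa'_\ep(u-r)\,dr .
\end{align*}
The last integral is $O(1)$, because $v-r\le u-r$. Taking $v=u$ and $v=s$, we see that the $L^p$ norm of the trace is at most a constant times
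\[
\int_s^t\big(1+u^{2H-1}+(u-s)^{2H-1}\big)\,du\lesssim|t-s|^{2H}\lesssim|t-s|^{\eta+H}.\qedhere
\]
\end{proof}

\subsection{Removing the area}
Put $\Xi_{s,t}=V_i(Y_s)B^i_{s,t}+(\nabla V_i\,V_j)(Y_s)\,\mathbb B^{ji}_{s,t}$.

\begin{lemma}\label{area}
If a continuous process $Y$ satisfies \eqref{ctrl}, then $Z_t=\int_0^tV(Y)\,d^0B$ exists and $Z_{s,t}=\Xi_{s,t}+O(|t-s|^{\eta+2H})$.
\end{lemma}

\begin{proof}
By \eqref{ctrl}, $Y_{s,t}=O(|t-s|^H)$, and Taylor's formula gives
\begin{equation}\label{Vexp}
V_i(Y_t)-V_i(Y_s)=(\nabla V_i\,V_j)(Y_s)B^j_{s,t}+O(|t-s|^{\eta+H}).
\end{equation}
With Chen's relation this yields $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=O(|t-s|^{\eta+2H})$ for $s\le u\le t$. The exponent exceeds one. The sewing lemma \cite[Lemma 4.2]{FH}, applied in $L^p$, provides a process $Z$ with $Z_0=0$ and the stated expansion. In particular, $\ep^{-1}\int_0^{t-\ep}\Xi_{s,s+\ep}\,ds\to Z_t$ in $L^1$.

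Let $\mathbb A^{ji}_{s,t}=\mathbb B^{ji}_{s,t}-\frac12B^j_{s,t}B^i_{s,t}$ be the L\'evy area, and put $a^{ji}_t=\ep^{-1}\int_0^t\mathbb A^{ji}_{s,s+\ep}\,ds$. A change of variables and \eqref{Vexp} give, up to terms that tend to zero in $L^1$,
\begin{align*}
I^0(\ep,V(Y))(t)&\simeq\frac1{2\ep}\int_0^{t-\ep}\big(V_i(Y_s)+V_i(Y_{s+\ep})\big)B^i_{s,s+\ep}\,ds\\
&\simeq Z_t-\int_0^{t-\ep}(\nabla V_i\,V_j)(Y_s)\,da^{ji}_s .
\end{align*}

We have $\mathbb A^{ii}=0$. For $i\ne j$, Wick's formula gives
\[
\big|\E[\mathbb A^{ji}_{u,u+\ep}\mathbb A^{ji}_{v,v+\ep}]\big|\lesssim\ep^{4H}(1+|u-v|/\ep)^{4H-4}.
\]
Indeed, for $|u-v|\ge2\ep$ each of the two contractions joins the two intervals and costs $\ep^2|u-v|^{2H-2}$. For $|u-v|<2\ep$ the Cauchy--Schwarz inequality suffices. This estimate is well known; compare \cite{LT}. It implies
\[
\|a^{ji}_{s,t}\|_2\lesssim\min\big(|t-s|\,\ep^{2H-1},\ |t-s|^{1/2}\ep^{2H-1/2}\big)\le|t-s|^\vartheta\ep^{2H-\vartheta}
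\]
for $\frac12\le\vartheta\le1$. As $H>\frac13$, we can take $1-H<\vartheta<2H$. The integrand $(\nabla V_iV_j)(Y)$ is bounded and $H$-H\"older in $L^2$. Young's inequality for the product $L^2\times L^2\to L^1$ bounds the $L^1$ norm of its integral by $C\ep^{2H-\vartheta}$, which tends to zero.
\end{proof}

\subsection{Conclusion}
Let $\Phi_{s,t}$ be the flow of the rough differential equation, and fix $\frac13<\beta<H$. We use the following standard facts \cite[Chapter 8]{FH}. There is an almost surely finite $L$ such that every $\Phi_{s,t}$ is $L$-Lipschitz and, for all $x$,
\[
\big|\Phi_{s,t}(x)-x-V_0(x)(t-s)-V_i(x)B^i_{s,t}-(\nabla V_i\,V_j)(x)\mathbb B^{ji}_{s,t}\big|\le L|t-s|^{3\beta}.
\]

Let $Y\in\cS^\eta$ be a solution. By Lemmas \ref{controlled} and \ref{area},
\[
Y_{s,t}=V_0(Y_s)(t-s)+\Xi_{s,t}+O(|t-s|^{\eta+2H}).
\]
For a partition $(t_k)$ of $[0,t]$, telescoping $\Phi_{t_k,t}(Y_{t_k})$ gives
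\[
|Y_t-\Phi_{0,t}(y)|\le L\sum_k\big|Y_{t_{k+1}}-\Phi_{t_k,t_{k+1}}(Y_{t_k})\big| .
\]
Since $\eta+2H>1$ and $3\beta>1$, the right-hand side tends to zero in probability with the mesh. Thus $Y_t=\bar Y_t$ almost surely, and continuity proves (1).

For (2), take $\frac12(\eta+H)\le\beta<H$. The process $\bar Y$ is controlled by $B$, with a remainder whose $2\beta$-H\"older norm is bounded by a polynomial in the rough path norm. Hence $\bar Y$ satisfies \eqref{ctrl}. Lemma \ref{area} identifies $\int V(\bar Y)\,d^0B$ with the limit of the Riemann sums of $\Xi$, which is the rough integral. So $\bar Y$ solves \eqref{sde}.

Let $\Psi_t$ be the Jacobian matrix of the flow at $y$. It is known that $\bar Y_t\in\mathbb D^{1,p}$ for all $p$, that
\[
D^i_r\bar Y_t=\Psi_t\,k^i_r\,\one_{[0,t]}(r),\qquad k^i_r=\Psi_r^{-1}V_i(\bar Y_r),
\]
and that the $C^\eta$ norms of $\bar Y$, $\Psi$ and $\Psi^{-1}$ have all moments \cite{CLL,CHLT,Inahama}. By \eqref{Hnorm}, $\|k^i\one_{[s,t]}\|_\cH\lesssim\|k^i\|_{C^\eta}|t-s|^H$. Since
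\[
D^i\bar Y_{s,t}=\Psi_{s,t}\,k^i\one_{[0,t]}+\Psi_s\,k^i\one_{(s,t]},\qquad\Psi_{s,t}=\Psi_t-\Psi_s,
\]
we conclude that $\bar Y\in\cS^\eta$. \qed

\section{Proof of Theorem \ref{heat}}\label{sec:heat}

Fix a compact neighbourhood $K\subset O$ of the support of $v$, with $K\subset(0,T)\times\R^n$. Let $\mathcal Q$ be the class of smooth adapted fields that are supported in a deterministic compact subset of the interior of $K$, and whose $C^k$ norms all have moments of every order.

Choose $\chi\in C_c^\infty(\R^n)$ with $\int\chi\Lambda=1$, and put $c_1(z)=\int\chi(x)\Lambda(x+z)\,dx$. Then $c_1(0)=1$. The function $c_1$ is bounded, because $\widehat\chi$ is integrable against the spectral measure.

\subsection{Shifted integrals}
Let $\theta\in C_c^\infty(\R^n)$ equal one at $x$ and on the support of $\chi(x-\cdot)$, for every $(t,x)\in K$. Let $(e_k)_{k\in\mathbb Z^n}$ be the real trigonometric basis of a cube containing the support of $\theta$ in its interior. A smooth function $g$ supported in $\{\theta=1\}$ can be written as $g=\sum_kg_k\theta e_k$, where the $g_k$ are its Fourier coefficients.

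Put $X^{k,z}_t=W_t((\theta e_k)(\cdot-z))$. This is $s_k$ times a standard fractional Brownian motion, where $s_k$ does not depend on $z$. Since $\Lambda$ is tempered, $s_k\lesssim(1+|k|)^{N_0}$ for some integer $N_0$. Fix $N=N_0+n+3$.

For $u\in\mathcal Q$, define
\begin{align*}
J^\varphi(u;h,z,t)&=\sum_k\int_0^t(u\varphi)_k(s)\,dX^{k,z}_{s+h},\\
\cE^\varphi(u)_t&=\int u_t\varphi\,dx-\frac12\int_0^t\!\!\int u\Delta\varphi\,dx\,ds-J^\varphi(u;0,0,t).
\end{align*}
In this section,
\[
\nn J=\sup_{z\in\R^n}\E\sup\big\{|J^\varphi(h,z,t)|:\ \|\varphi\|_{C^N}\le1,\ |h|\le1,\ t\le T\big\}.
\]
The series converges absolutely for this norm, and still does if $N$ is replaced by $N-1$. It is continuous in $(h,z)$ with values in $L^1$. For $\ep'\le1$, the regularized integral in \eqref{weak} equals
\begin{equation}\label{avg}
\int p_\ep(z)\,\frac1{\ep'}\int_{-(1-a)\ep'}^{a\ep'}J^\varphi(u;h,z,t)\,dh\,dz .
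\end{equation}

\subsection{One correction}
The error $\cE(u)_t$ is a distribution in $x$ of order at most $N-1$. It is H\"older continuous in $t$, and its time derivative is supported in the support of $u$. Mollify it in $x$, and in $t$ with a kernel supported on the positive half-line. Let $\rho$ be the time derivative of the result. For small mollification scales, $\rho\in\mathcal Q$, and
\[
\tilde\cE^\varphi_t=\int_0^t\!\!\int\rho\,\varphi\,dx\,ds
\]
is as close to $\cE(u)$ as we wish for $\nn\cdot$. Fix such a $\rho$, and put
\[
w(t,x)=\rho(t,x)\,\xi^\lambda_t\big[W(\chi(x-\cdot))\big].
\]
For large $\lambda$ we have $w\in\mathcal Q$. By \eqref{xi2} and the expansion in the basis $(e_k)$, $w\to0$ in $L^p(C^\gamma([0,T];C^j))$ for all $p$, $j$ and $\gamma<1-H$.

Now expand
\[
(\rho\varphi)(s,x)\,\chi(x-x')=\sum_{k,l}g_{kl}(s)\,(\theta e_k)(x)\,(\theta e_l)(x').
\]
For $\|\varphi\|_{C^N}\le1$ we have $\|g_{kl}\|_{C^1}\le\Theta(1+|k|)^{-N}(1+|l|)^{-N}$. Here $\Theta$ has all moments and does not depend on $\varphi$ or $\lambda$. Moreover,
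\[
J^\varphi(w;h,z,t)=\sum_{k,l}\int_0^tg_{kl}(s)\,\xi^\lambda_s[X^{l,0}]\,dX^{k,z}_{s+h}.
\]

Write $\E[X^{l,0}_sX^{k,z}_t]=q_{kl}(z)R(s,t)$, and apply Lemma \ref{osc} to each term. The errors are summable, and their total is $O(\lambda^{-\kappa})$ for $\nn\cdot$. The traces are summed by the identity
\begin{align*}
\sum_{k,l}g_{kl}(s)q_{kl}(z)&=\iint(\rho\varphi)(s,x)\,\chi(x-x')\,\Lambda(x+z-x')\,dx\,dx'\\
&=c_1(z)\int(\rho\varphi)(s,x)\,dx .
\end{align*}
Consequently, as $\lambda\to\infty$,
\[
\nn{J(w)-c(\lambda h)c_1(z)\tilde\cE}\to0,\qquad\nn{\cE(u+w)-(\cE(u)-\tilde\cE)}\to0 .
\]
Given $\tau'>0$, we can therefore make $w$ smaller than $\tau'$ in any one of the norms above, and at the same time have
\[
\nn{\cE(u+w)}\le\tau',\qquad\nn{J(w)}\le\|c\|_\infty\|c_1\|_\infty\nn{\cE(u)}+\tau' .
\]

\subsection{The iteration}
Start from $u^0=v$. Iterate with tolerances whose sum is at most $\tau$, and with norms that exhaust all $p$, $j$ and $\gamma<1-H$. The fields $u^k$ converge to an adapted field $u$, supported in $K$, with the stated regularity and with $\E\sup|u-v|\le\tau$. Moreover,
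\[
\nn{\cE(u^k)}\to0,\qquad\sum_k\nn{J(u^{k+1}-u^k)}<\infty .
\]

Fix $\varphi$ and $t\le T$. By \eqref{avg}, the regularized integral of $u^k$ converges in $L^1$ to that of $u$ as $k\to\infty$, uniformly in $(\ep,\ep')$. For fixed $k$, it converges in $L^1$ to $J^\varphi(u^k;0,0,t)$ as $\ep,\ep'\downarrow0$. The two limits can thus be exchanged, and $\cE(u^k)\to0$ gives \eqref{weak}. For $t>T$, no term in \eqref{weak} depends on $t$. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{approx}}
Let $(t_k)$ be a uniform partition of $[0,T]$. Since $B$ is continuous and $B_0=0$, the variables $\int\phi\,dB^i$ with $\phi\in C_c^\infty((0,t_k))$ generate $\mathcal F_{t_k}$. We can therefore approximate $U_{t_{k-1},t_k}$, in probability or in $L^p$, by a variable $F_k$ that is a $C_b^\infty$ function of finitely many of them.

Let $\vartheta_k$ be smooth and non-decreasing, equal to $0$ up to $t_k$ and to $1$ from $t_{k+1}$ on. Put $\tilde U=\sum_{k\ge1}\vartheta_kF_k$. Multiply each $\phi$ by a smooth function of $t$ that vanishes up to the end of the support of $\phi$ and equals one from $t_k$ on. This shows that $\tilde U$ and its derivative belong to $\cP$. Finally, $\|\tilde U-U\|_\infty$ is at most the oscillation of $U$ over two steps plus $\sum_k|F_k-U_{t_{k-1},t_k}|$. \qed

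\subsection{Proof of Theorem \ref{flex} for $H=\frac12$}\label{sec:bm}
Smooth adapted perturbations now have zero trace, so we use a filter that does not vanish at the origin. Take $\psi\in C_c^\infty([0,1))$ with $\psi(0)=2$, and set
\[
\xi^j_t=\int_{-\infty}^t\psi(\lambda(t-r))\,dB^j_r .
\]
Then $\|\xi^j_t\|_p\lesssim\lambda^{-1/2}$ and $\|\xi^j_{s,t}\|_p\lesssim\min(|t-s|,1/\lambda)^{1/2}$.

For $Y\in\cP$, the process $V(Y)$ is a continuous semimartingale, so its symmetric integral is the usual Stratonovich integral \cite{RVbook}. Define $\cE(Y)$ with this integral. Choose $\rho$ by Lemma \ref{approx}, so that $\tilde\cE=\int_0^\cdot\rho\,ds$ is close to $\cE(Y)$ in $L^1(C[0,T])$. Put $w=\sum_jQ_j(Y)\rho\,\xi^j$, which belongs to $\cP$ for large $\lambda$. By Kolmogorov's criterion, $\|w\|_{C^\gamma}\to0$ in every $L^p$ for $\gamma<\frac12$.

Let $F^i=V_i(Y+w)-V_i(Y)$, extended by zero to negative times, and let
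\[
c_{\lambda,\ep}=\frac1{2\ep}\int_0^\ep\psi(\lambda u)\,du .
\]
These numbers are bounded, and $c_{\lambda,\ep}\to1$ as $\ep\downarrow0$. We claim that
\begin{equation}\label{bmkey}
\sup_{\ep\le1,\ t\le T}\big\|I^0(\ep,F)(t)-c_{\lambda,\ep}\tilde\cE_t\big\|_1\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}

To prove this, write
\[
F^i_sB^i_{s-\ep,s+\ep}=F^i_sB^i_{s,s+\ep}+F^i_{s-\ep}B^i_{s-\ep,s}+F^i_{s-\ep,s}B^i_{s-\ep,s}.
\]
By the stochastic Fubini theorem, the first two terms contribute It\^o integrals of averages of $F^i$. These are $O(\lambda^{-1/2})$ in $L^2$, uniformly in $\ep$.

In the third term, decompose $F^i=\sum_jg^{ij}\xi^j+\mathcal N^i$ as in \eqref{taylor}, so that $\sum_ig^{ii}=\rho$. We have
\[
\|\mathcal N^i_{s-\ep,s}\|_2+\|g^{ij}_{s-\ep,s}\,\xi^j_{s-\ep}\|_2\lesssim\lambda^{-1/2}\ep^{1/2},
\]
so these parts also contribute $O(\lambda^{-1/2})$. What remains is
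\[
\sum_{i,j}\int_0^tg^{ij}_s\zeta^{ij}_s\,ds,\qquad\zeta^{ij}_s=\frac1{2\ep}\,\xi^j_{s-\ep,s}B^i_{s-\ep,s}.
\]
Here $\E\zeta^{ij}_s=\one_{\{i=j\}}c_{\lambda,\ep}$ and $\|\zeta^{ij}_s\|_2\lesssim\min(1,(\lambda\ep)^{-1/2})$. Put $\bar\zeta=\zeta^{ij}-\E\zeta^{ij}$. We must show that $\int_0^tg^{ij}\bar\zeta\,ds$ is small in $L^1$.

If $\ep\ge\lambda^{-1/2}$, it is $O(\lambda^{-1/4})$ by the bound on $\zeta^{ij}$. If $\ep<\lambda^{-1/2}$, then $\bar\zeta_s$ and $\bar\zeta_{s'}$ are independent for $|s-s'|>2\lambda^{-1/2}$. Hence $\|\int_I\bar\zeta\|_2\lesssim|I|^{1/2}\lambda^{-1/4}$ for every interval $I$. Freezing $g^{ij}$ on intervals of length $\ell$ gives the bound $C(\ell^{1/2}+\ell^{-1/2}\lambda^{-1/4})$. The choice $\ell=\lambda^{-1/4}$ proves \eqref{bmkey}.

Letting $\ep\downarrow0$ in \eqref{bmkey} and using Fatou's lemma, we find that
\[
\sup_t\|\cE(Y+w)_t-\cE(Y)_t+\tilde\cE_t\|_1\to0 .
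\]
Thus Proposition \ref{step} remains true if $\nn\cdot$ is replaced by $\sup_{\ep,t}\|\cdot\|_1$, $J(Y)$ by $I^0(\ep,V(Y))$, and $\|c\|_\infty$ by $\|\psi\|_\infty$.

Iterating as in Section \ref{sec:flex} gives $Y^k\to Y$, where $Y$ is adapted and satisfies (1). Moreover, $\cE(Y^k)_t\to0$ in $L^1$, and $I^0(\ep,V(Y^k))(t)\to I^0(\ep,V(Y))(t)$ in $L^1$ uniformly in $\ep$. Exchanging the limits in $k$ and $\ep$ shows that $Y$ solves \eqref{sde}. \qed

\end{document}
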